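\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\tG}{\widetilde G}
\newcommand{\ov}{\overline}

\title{Symmetric contact systems of segments\\ via convex dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruickshank and Schulze characterised the quotient surface graphs of
generic contact systems of segments whose symmetry group is generated by a
translation or by a rotation of finite order. We give a short,
self-contained proof of their theorem. The free ends of the segments are
placed on the boundary of a strip or a disc, so that all the regions of
the system are convex, and the segments are then inserted one orbit at a
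time. No vertex splitting theorem is needed.
\end{abstract}

\section{Introduction}

Many representation theorems for planar graphs have symmetric
counterparts, in which a count on the graph is replaced by a count on its
quotient. This paper concerns the case of touching line segments.
Thomassen \cite{Tho} showed that the contact graphs of generic systems of
segments are the subgraphs of planar Laman graphs; see also \cite{FOM}.
Cruickshank and Schulze \cite{CS} found the counterpart for a group
generated by a translation or by a rotation of finite order. The quotient
graph is then embedded in an annulus, and the embedded graphs that occur
are the $(2,3,l)$-sparse ones, where $l=1$ for rotations of order at least
three and $l=2$ otherwise.

The hard part is to construct the segments. In \cite{CS} this is done by
generating all tight annulus graphs by triangular and quadrilateral vertex
splits. That requires a theorem of Fekete, Jord\'an and Whiteley
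\cite{FJW}, a classification of degenerate faces and, separately for each
$l$, an analysis of six ways in which both contractions of a quadrilateral
might be blocked. The splits are then realised by ten local configurations
of segments.

Without symmetry there is an easier route, due to Alam, Biedl, Felsner,
Kaufmann and Kobourov \cite{ABFKK}: follow a planar Henneberg construction
\cite{Haas}, inserting each new segment across a convex region. We take
this idea from them. Henneberg constructions are also known for abstract
gain graphs with the counts above \cite{JKT,Ross,Theran}. The obstacle to
combining the two is that a new vertex may lie in a face containing an end
of the annulus, where the region is either not convex or must receive a
whole orbit of segments at once. Our proof has the following ingredients.
\begin{enumerate}
\item We record the free ends as $l$ extra edges, which are realised by
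contacts with the boundary of a strip or a disc. This makes every region
convex, and there is still a vertex of degree at most three.
\item Such a vertex can always be removed and then reinserted as a chord,
a slightly displaced chord or a pinwheel
(Proposition~\ref{prop:dissect}).
\item The two facts that we need about sparse graphs follow, for both
values of $l$ together, from one lemma about three vertices of the
covering graph (Lemma~\ref{lem:triangle}).
\end{enumerate}

\subsection{Comments on the presentation}

Theorem~\ref{thm:main} below is Theorems 5.2 and 5.3 of \cite{CS} in full,
including the prescribed embedding. We assume only elementary facts about
plane topology, covering spaces and convexity; the citations serve to give
credit. The results of \cite{CS} on vertex splitting and
pseudotriangulations are neither used nor reproved. The two combinatorial
facts are stated in Section~\ref{sec:statements} and proved after the
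geometric argument.

\section{Terminology and notation}

Throughout, $\Gamma$ is a group of isometries of the plane generated by a
non-zero translation or by a rotation of order $k\geq2$ about a point $o$.
We put $l=1$ for a rotation of order $k\geq 3$, and $l=2$ otherwise. Let
$\widetilde\A$ be the plane, with $o$ removed in the case of a rotation.
Then $\A=\widetilde\A/\Gamma$ is an open annulus and
$\widetilde\A\to\A$ is a covering. For a rotation we call the two ends of
the annulus $o$ and $\infty$.

\subsection{Surface graphs}

An \emph{$\A$-graph} is a finite undirected graph, possibly with loops and
parallel edges, embedded in $\A$. Two of them are \emph{isomorphic} if a
homeomorphism of $\A$ carries one to the other. An \emph{angle} is the
sector between two consecutive edges at a vertex. An $\A$-graph is
\emph{balanced} if both ends of $\A$ lie in one face or, equivalently, if
none of its cycles separates the ends.

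Let $\tG$ denote the preimage of an $\A$-graph $G$ in $\widetilde\A$. A bar
denotes projection from $\tG$ to $G$. A \emph{lift} of a subgraph $H$ of
$G$ is a subgraph of $\tG$ that projects isomorphically onto $H$. A cycle
that separates the ends generates $\pi_1(\A)$, so its preimage is
connected, while all other cycles are contractible. Hence \emph{$H$ is
balanced if and only if it has a lift}. Two lifts of a connected graph
coincide if they share a vertex.

\subsection{Symmetric contact systems}

A \emph{generic $\Gamma$-symmetric contact system}, or just a
\emph{system}, is a $\Gamma$-invariant set $\cL$ of closed segments in
$\widetilde\A$, with finitely many orbits, in which no two segments share
an interior point and no two share an endpoint. Thus segments meet only in
\emph{contacts}, where an end of one lies in the interior of another. The
two segments at a contact are not collinear, and no third segment contains
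that point. An end that is not a contact is \emph{free}.

Choose equivariantly, in the interior of each segment, a closed subsegment
whose interior contains all the points where other segments end on it.
Collapse each of these \emph{cores} to a vertex. The pieces that join a
core to a non-free end become edges, and those leading to free ends are
discarded. The quotient by $\Gamma$ is an $\A$-graph $G_\cL$, the
\emph{graph of $\cL$}. The vertices and edges of $\tG_\cL$ correspond to
the segments and contacts of $\cL$. (In \cite{CS} edges also carry
directions, but these play no part in the characterisation.)

\begin{lemma}\label{lem:sub}
Every subgraph of $G_\cL$ is the graph of a system.
\end{lemma}

\begin{proof}
To delete an edge, slightly shorten an orbit of segments at the
corresponding end. To delete an isolated vertex, remove its orbit of
segments.
\end{proof}

\section{Gain sparsity counts}

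Write $f(H)=2|V(H)|-|E(H)|$. An $\A$-graph $G$ is
\emph{$(2,3,l)$-sparse}, or just \emph{sparse}, if $f(H)\geq l$ for all
non-empty subgraphs $H$, and $f(H)\geq3$ for all balanced subgraphs $H$
that have an edge. We call $G$ \emph{tight} if it is sparse and $f(G)=l$.
(In \cite{CS} this word also covers balanced Laman graphs.) Since $f$ is
additive over components, a tight graph is connected.

\begin{theorem}[Cruickshank and Schulze]\label{thm:main}
The graphs of generic $\Gamma$-symmetric contact systems are, up to
isomorphism, exactly the $(2,3,l)$-sparse $\A$-graphs.
\end{theorem}

\subsection{Necessity of the counts}

As in \cite{CS}, we count free ends. By Lemma~\ref{lem:sub} it is enough to
check the inequalities for a non-empty graph $G=G_\cL$ itself. Each vertex
supplies two orbits of ends and each edge uses one, so $f(G)$ is the number
of orbits of free ends. If there is no edge then $f(G)\geq2$. Suppose that
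there is an edge, so that the segments are not all parallel.

The convex hull of finitely many segments, not all parallel, has at least
three vertices. Each of these is an end that is interior to none of those
segments. If $G$ is balanced, we apply this to the segments of a lift of
$G$ and get $f(G)\geq3$. If $\Gamma$ is a rotation group, we apply it to
$\cL$ and get three free ends. These give at least one orbit, and at least
two if $k=2$.

Finally let $\Gamma$ be generated by a horizontal translation. The points
of the segments have a greatest and a least height, and these differ. Only
a horizontal segment can have an interior point at the greatest height. If
there is such a segment then its ends are free, since collinear segments do
not touch. If there is none then every highest point is a free end. The
same holds at the least height, so $f(G)\geq2$. \qed

\section{Properties of sparse $\A$-graphs: statements}
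\label{sec:statements}

\begin{lemma}\label{lem:simple}
If $G$ is sparse then $\tG$ is a simple graph.
\end{lemma}

\begin{proof}
Edges of $\tG$ with both ends in one orbit lie over loops. A loop has
$f=1$, so it is unbalanced, it is the only loop at its vertex, and $l=1$.
Its preimage is therefore a cycle of length $k\geq3$. Two parallel edges
with ends in different orbits would form a lift of a subgraph with $f=2$.
\end{proof}

The next two propositions are proved in Section~\ref{sec:proofs}. The first
is a weak form of \cite[Proposition 6.4]{CS}, in that we allow new
vertices. The second is the familiar Henneberg reduction; compare
\cite{JKT,Ross,Theran}. To \emph{split off} a loopless vertex $v$ of degree
three is to delete one edge at $v$ and to regard the other two, together
with the point $v$, as a single edge. The result is again an embedded
graph, with the same value of $f$.

\begin{proposition}\label{prop:complete}
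Every sparse $\A$-graph is a subgraph of a tight $\A$-graph.
\end{proposition}

\begin{proposition}\label{prop:split}
In a sparse $\A$-graph, any loopless vertex of degree three can be split
off so that the result is sparse.
\end{proposition}

\section{Sufficiency of the counts}

\subsection{Anchored graphs and dissections}

Adding the two ends to $\A$ gives a sphere $\mathbb S$. An \emph{anchored
graph} $G^+$ is a graph embedded in $\mathbb S$ that consists of a tight
$\A$-graph $G$ and $l$ further edges, called \emph{anchors}, each joining a
vertex of $G$ to an end of $\A$. For a translation, one anchor goes to each
end. For a rotation, all anchors go to $\infty$, and $o$ lies in a face.
Every tight graph can be anchored, by drawing arcs in the faces that
contain the ends.

Let $\Omega$ be a closed strip parallel to the translation, or a closed
disc centred at $o$. A \emph{dissection} is a system $\cL$ in $\Omega$
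whose points on $\partial\Omega$ are exactly its free ends. We identify
$\mathbb S$ with the space obtained from $\Omega/\Gamma$ by collapsing each
boundary circle to a point. Collapsing the cores as before, but keeping the
pieces that lead to free ends, we get a graph $G^+_\cL$ in $\mathbb S$. It
consists of a copy of $G_\cL$ and one edge to an end of $\A$ for each orbit
of free ends. We say that $\cL$ \emph{realises} $G^+$ if a homeomorphism of
$\mathbb S$ fixing both ends carries $G^+_\cL$ to $G^+$.

By Proposition~\ref{prop:complete} and Lemma~\ref{lem:sub}, the following
completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dissect}
Every anchored graph is realised by a dissection.
\end{proposition}

Suppose that $\cL$ realises an anchored graph $G^+$. Its \emph{cells} are
the closures of the regions into which it cuts $\Omega$. They are bounded;
for the strip this is because $G^+$ connects the two ends. Every segment
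ends in the interior of another or on $\partial\Omega$, so each corner of a
region has angle less than $\pi$. Hence \emph{every cell is convex}. It
follows that a cell has trivial stabiliser unless it contains $o$, in which
case it is $\Gamma$-invariant. The corners divide the boundary of a cell
into \emph{sides}, each contained in one segment or in $\partial\Omega$.
The faces of $G^+$ correspond to the orbits of cells. As we walk round a
cell, its sides correspond to the successive angles of the face, and its
corners to the edges between them.

\begin{lemma}[Chords]\label{lem:chord}
Let $\gamma$ be a simple arc in a cell $P$ that meets $\partial P$ exactly
in its ends $p$ and $q$. Suppose that the images of $\gamma$ under $\Gamma$
are pairwise disjoint and that no side of $P$ contains both $p$ and $q$.
Then some equivariant homeomorphism of $\Omega$, fixing the boundaries of
all cells pointwise, carries $\gamma$ to the straight chord $pq$.
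\end{lemma}

\begin{proof}
By convexity the chord also meets $\partial P$ only in $p$ and $q$. If $P$
has trivial stabiliser, take a homeomorphism of $P$ that fixes
$\partial P$ and carries $\gamma$ to $pq$, and copy it to the images of
$P$.

Otherwise $o\in P$, and the projection of $\gamma$ cuts the disc $P/\Gamma$
in two and misses $o$. The part not containing $o$ lifts to pairwise
disjoint closed discs, one of which is bounded by $\gamma$ and an arc $J$
of $\partial P$. The arcs $gJ$, for $g\in\Gamma$, are thus pairwise
disjoint. As $P$ is convex, so are their convex hulls, which are the caps
cut off by the images of $pq$. In particular no cap contains $o$. So $pq$,
like $\gamma$, projects to a simple arc that cuts off the image of $J$ from
$o$. Take a homeomorphism of $P/\Gamma$ that fixes $o$ and the boundary and
carries one arc to the other, and lift it to $P$.

In both cases extend by the identity on the remaining cells.
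\end{proof}

The next configuration appears as a base case in \cite{CS}.

\begin{lemma}[Pinwheels]\label{lem:pinwheel}
Let $k\geq3$, let $P$ be a compact convex $\Gamma$-invariant set with $o$
in its interior, and let $p\in\partial P$. There is a segment starting at
$p$, and otherwise interior to $P$, whose orbit is a system with free ends
$\Gamma p$ and whose graph is a single loop around $o$.
\end{lemma}

\begin{proof}
Take a line through $p$ at a small positive distance from $o$. Its $k$
images bound a regular $k$-gon $R$ in the interior of $P$. Follow the line
from $p$ to the far end of its side of $R$. The images of this segment are
the sides of $R$, all extended backwards in the same rotational sense. The
extensions are disjoint, since a point outside $R$ lies on just one
supporting line of each sense. So each segment ends in the interior of the
next, and there are no other intersections.
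\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[old/.style={line width=0.7pt},
  new/.style={line width=1.8pt}]
\begin{scope}
  \fill[gray!20] (0,1) circle (1.1);
  \begin{scope}[shift={(0,1)}]
    \foreach \a in {0,120,240}
      {\draw[new,rotate=\a] (-1.071,-0.25)--(0.433,-0.25);}
    \fill (0,0) circle (1pt);
    \node[left] at (-1.071,-0.25) {$p$};
  \end{scope}
  \node at (0,-0.9) {Case 1};
\end{scope}
\begin{scope}[shift={(2.6,0)}]
  \fill[gray!20] (0,0)--(2.4,0)--(1.6,2)--(0.667,2)--cycle;
  \draw[old] (-0.4,0)--(2.8,0) (0.3,2)--(2,2)
    (0,0)--(0.667,2) (2.4,0)--(1.6,2);
  \draw[new] (0.25,0.75)--(1.9,1.25);
  \node[left] at (0.25,0.75) {$p$};
  \node[right] at (1.9,1.3) {$q$};
  \node at (1.2,-0.9) {Case 2};
\end{scope}
\begin{scope}[shift={(7.4,0)}]
  \fill[gray!20] (0,0)--(2.4,0)--(1.6,2)--(0.667,2)--cycle;
  \draw[old] (-1,0)--(2.8,0) (0.3,2)--(2,2)
    (0.12,0.36)--(0.667,2) (2.4,0)--(1.6,2);
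  \draw[old,dotted] (0,0)--(0.12,0.36);
  \draw[dashed] (0,0)--(1.9,1.25);
  \draw[new] (-0.6,0)--(1.9,1.25);
  \node at (0.05,-0.3) {$p$};
  \node at (-0.6,-0.26) {$p'$};
  \node at (-0.08,0.56) {$r$};
  \node[right] at (1.9,1.3) {$q$};
  \node[left] at (0.48,1.45) {$x$};
  \node at (1.4,-0.28) {$y$};
  \node[right] at (2.2,0.55) {$z$};
  \node at (1,-0.9) {Case 3};
\end{scope}
\end{tikzpicture}
\caption{The three insertions. The cell $P$ is shaded and the new segments
are bold.}
\label{fig:moves}
\end{figure}

\subsection{Proof of Proposition \ref{prop:dissect}}

We use induction on $n=|V(G)|$. Let $n=1$. If $l=2$ then $G^+$ is a vertex
with two anchors, and we take the orbit of a segment across the strip, or
of a chord of the disc that misses $o$. If $l=1$ then $G^+$ is a loop
around $o$ with one anchor, and we apply Lemma~\ref{lem:pinwheel} to
$\Omega$.

Let $n\geq2$. The degrees in $G^+$ of the vertices of $G$ add up to
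\[
  2|E(G)|+l=4n-l<4n,
\]
so some vertex $v$ of $G$ has degree at most three in $G^+$. Since
$f(G-v)\geq l=f(G)$, at least two edges of $G$ are incident with $v$, and
if there are exactly two then $G-v$ is tight. In each of the following
cases we remove $v$ to obtain an anchored graph $H^+$. By induction we may
identify $H^+$ with $G^+_\cL$ for a dissection $\cL$. We then restore $v$
as in Figure~\ref{fig:moves}.

\medskip
\emph{Case 1: $v$ has a loop.} Then $l=1$, and $v$ has one other edge and
no anchor. Let $H^+=G^+-v$. The loop separates $o$ from $\infty$, and $H^+$
is connected and contains $\infty$. So the loop surrounds $o$ within a face
of $H^+$. Up to homeomorphism, $G^+$ is therefore determined by the angle
of this face at which the other edge arrives. In the cell $P$ containing
$o$, choose a point $p$, not a contact, inside a side corresponding to that
angle. Adding the orbit given by Lemma~\ref{lem:pinwheel} realises $G^+$.

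\medskip
\emph{Case 2: $v$ has no loop and has degree two.} Then $v$ has no anchor.
Let $H^+=G^+-v$. The edges at $v$ form an arc across a face of $H^+$
between two angles, possibly equal. Represent it by an arc $\gamma$ across
a cell $P$, with ends $p$ and $q$ inside the corresponding sides. We may
choose $p$ and $q$ in different orbits and away from all contacts. The
images of $\gamma$ are then pairwise disjoint, and adding them to $\cL$ as
curved segments gives the graph $G^+$. The segments containing $p$ and $q$
are the two neighbours of a vertex of $\tG$ over $v$, so they are distinct
by Lemma~\ref{lem:simple}. Hence Lemma~\ref{lem:chord} straightens $\gamma$
and its images, and the resulting dissection realises $G^+$.

\medskip
\emph{Case 3: $v$ has no loop and has degree three.} We split off $v$,
deleting an edge $d$ of $G$ and merging the other two edges into an edge
$e$, so as to obtain an anchored graph $H^+$. If $v$ has no anchor, this is
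possible by Proposition~\ref{prop:split}. If $v$ has an anchor, then either
of the other edges can serve as $d$, because $G-v$ is tight and $e$ becomes
an anchor.

The edge $d$ leaves $e$ on one side and crosses a face of $H^+$ to an
angle. That side of $e$ corresponds to a corner $p$ of a cell $P$. At $p$ a
segment $x$ ends on $y$, which is a segment or $\partial\Omega$. After
sliding $v$ along $e$, we can represent $d$ by an arc across $P$ from $p$
to a point $q$, not a contact, in the interior of a segment $z$. The images
of this arc are pairwise disjoint. The neighbours of a vertex of $\tG$ over
$v$ are $x$, $z$ and, if it is a segment, $y$. They are distinct by
Lemma~\ref{lem:simple}, so $p\notin z$. By Lemma~\ref{lem:chord} we may
take the arc to be the chord $pq$.

Move $p$ a short way along $y$, away from $P$, to a point $p'$. The points
$p'$ and $q$ lie on opposite sides of the line of $x$, so $p'q$ crosses $x$
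at a point $r$ near $p$. Add the segment $p'q$, shorten $x$ so that it ends
at $r$ instead of $p$, and do the same throughout the orbit. The images of
$pq$ are pairwise disjoint, avoid $o$, and meet $\cL$ only at their ends.
So, for $p'$ close enough to $p$, no other intersection is created or lost,
and we have a dissection. In its graph the incidences at $r$ and $p'$
replace the one at $p$. Thus the new vertex subdivides $e$, and its third
edge, the contact at $q$, follows $d$. This graph is $G^+$. \qed

\section{Unions of bodies}

It remains to prove Propositions~\ref{prop:complete} and~\ref{prop:split}.
Let $G$ be sparse. A \emph{body} of $G$ is a subgraph $X$ of $\tG$ of one
of two kinds:
\begin{itemize}
\item a \emph{full} body is the whole preimage of a subgraph with $f=l$;
\item a \emph{flat} body is a lift of a balanced subgraph with $f=3$.
\end{itemize}
In both cases $\ov X$ is connected, because each of its components has
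$f\geq l$, and $f\geq2$ if it is balanced. Note that any non-empty subgraph
$U$ with $f(U)\leq l$ has $f(U)=l$, so that its preimage is a body.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Every edge of $\tG$ lies in a body.
\item A body that contains both ends of an edge of $\tG$ contains the edge.
\item Let $\delta$ be a new edge drawn in a face of $G$, and suppose that
some arc over $\delta$ joins distinct vertices $x,y$ of $\tG$. If
$G+\delta$ is not sparse, then some body of $G$ contains $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A loop has $f=1=l$, and any other edge is balanced with $f=3$.

(b) If the edge is not in the body $X$, then its projection is not in
$\ov X$; for flat $X$ this uses Lemma~\ref{lem:simple}. Adding the edge
lowers $f(\ov X)$ by one and takes a lift to a lift, contrary to sparsity.

(c) Let $H+\delta$ violate the counts, where $H\subseteq G$ contains the
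ends of $\delta$. If $f(H+\delta)<l$, take the preimage of $H$. Otherwise
$H+\delta$ is balanced and $f(H)\leq3$. Then $H+\delta$ has a lift through
the given arc, so $H$ has a lift containing $x$ and $y$. As $H$ is balanced
with at least two vertices, $f(H)=3$, and this lift is a body.
\end{proof}

The next lemma is the usual union argument for these counts; compare
\cite{JKT} and \cite[Section 9]{CS}.

\begin{lemma}\label{lem:union}
Let $X$ and $Y$ be bodies with a common vertex. If both are full, or if
$\ov X$ and $\ov Y$ have a common edge, then $X\cup Y$ lies in a body.
\end{lemma}

\begin{proof}
Put $U=\ov X\cup\ov Y$ and $I=\ov X\cap\ov Y$, so that
$f(U)=f(\ov X)+f(\ov Y)-f(I)$. We are done if $f(U)\leq l$. This holds when
both bodies are full, since $f(I)\geq l$. Otherwise $I$ is balanced and has
an edge, so $f(I)\geq3$, and $f(I)\geq5$ if $I$ is disconnected. Thus
$f(U)\leq l$ unless both bodies are flat and $I$ is connected. In that case
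$X$ and $Y$ contain the same lift of $I$, so $X\cup Y$ is a lift of $U$.
Since $f(U)\leq3$, sparsity gives $f(U)=3$, and $X\cup Y$ is a body.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $x,y,z$ be distinct vertices of $\tG$. If every two of them lie in a
body, then all three lie in a body.
\end{lemma}

\begin{proof}
Take bodies $X\ni y,z$ and $Y\ni x,z$ and $Z\ni x,y$. The union of any two
contains all three vertices. So by Lemma~\ref{lem:union} and symmetry we
may assume that $\ov X,\ov Y,\ov Z$ are edge-disjoint and that $X$ and $Y$
are flat. For $U=\ov X\cup\ov Y\cup\ov Z$ we then have
\[
  f(U)=f(\ov Z)+6-2m,
\]
where $m$ counts once each vertex that lies in exactly two of
$\ov X,\ov Y,\ov Z$, and twice each vertex that lies in all three. Since
$X$ and $Y$ are lifts, $\bar z$ differs from $\bar x$ and $\bar y$. Now
$\bar z$ contributes at least $1$ to $m$, and $\bar x,\bar y$ together
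contribute at least $2$, whether or not they coincide. Hence $m\geq3$.

If $Z$ is full or $m\geq4$, then $f(U)\leq l$ and we are done. Otherwise
$Z$ is flat, so $\bar x,\bar y,\bar z$ are distinct, and $m=3$ gives
$\ov X\cap\ov Y=\{\bar z\}$, $\ov X\cap\ov Z=\{\bar y\}$ and
$\ov Y\cap\ov Z=\{\bar x\}$. Then $X\cup Y\cup Z$ is a lift of $U$, and
$f(U)=3$.
\end{proof}

\section{Reducing and completing sparse graphs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $v$ be the given vertex of $G$, and let $x,y,z$ be the neighbours of a
vertex $\tilde v$ over $v$. They are distinct by Lemma~\ref{lem:simple}.
Suppose that none of the three ways of splitting off $v$ gives a sparse
graph. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:triangle}, some body $X$
of $G-v$ contains $x$, $y$ and $z$. Adding $\tilde v$ and its three edges
to $X$ lowers $f(\ov X)$ by one and takes a lift to a lift. This
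contradicts the sparsity of $G$.
\end{proof}

For the completion we follow \cite[Section 11]{CS} in drawing a new edge
alongside two consecutive edges.

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Near one end of $\A$ add a new component, a cycle of length two that
separates the ends. The graph remains sparse. Then add edges within faces
for as long as sparsity allows, and call the result $G$. By
Lemma~\ref{lem:basic}(c),
\begin{quote}
$(*)$ if distinct vertices of $\tG$ are joined by an arc over a new edge
drawn in a face of $G$, then they lie in a body.
\end{quote}
Bodies have connected projections, so by $(*)$ no face is incident with two
components of $G$. Thus $G$ is connected. It is also unbalanced, so $\tG$
is connected.

Fix an edge of $\tG$, and let $X$ be maximal among the finitely many bodies
that contain it. Let $ux$ be any edge of $X$ and let $uy$ be the next edge
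of $\tG$ around $u$. We claim that $uy$ is in $X$. Since $\tG$ is simple,
we may assume that $u,x,y$ are distinct. If the two edges have the same
projection, then it is a loop, and its preimage is a body containing $x$
and $y$. Otherwise we can draw a new edge alongside the two projections,
and $x,y$ lie in a body by $(*)$. By Lemmas~\ref{lem:basic}(a)
and~\ref{lem:triangle}, some body $W$ contains $u$, $x$ and $y$. It
contains $ux$ and $uy$ by Lemma~\ref{lem:basic}(b). Now
Lemma~\ref{lem:union} and the maximality of $X$ give $W\subseteq X$, which
proves the claim.

So if $X$ contains one edge at a vertex, it contains them all. As $\tG$ is
connected, $X=\tG$. This body is full, so $f(G)=l$.
\end{proof}

\end{document}
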